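# Height, width and condensation for subcritical random trees and allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study size-conditioned Bienaymé–Galton–Watson trees whose offspring law has mean $\nu<1$ and no exponential moments. No regularity of the tail is assumed. We prove that the expected height $EH_n$ and the expected width $EW_n$ always satisfy $\liminf EH_n/\log n=1/\log(1/\nu)$ and $\limsup EW_n/n=1-\nu$. Both values are attained along a sequence of sizes on which the tree has a single giant vertex. This behaviour holds along all sizes if and only if the size-biased total progeny is subexponential. The results on the giant vertex extend to random allocations at every supercritical density. For log-convex weights the criterion reduces to subexponentiality of the size-biased weights.

## 1. Introduction

The shape of a Bienaymé–Galton–Watson tree conditioned to have $n$ vertices is governed by the tail of its offspring law. Exponential tilting does not change the conditioned tree, and it reduces the problem to one of three regimes:

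- Critical, with finite variance.
- Critical, with infinite variance.
- Subcritical, with no exponential moments (the non-generic case).

In the first regime the height and width are of order $\sqrt n$; see Aldous [5] and Addario-Berry, Devroye and Janson [2]. For the second, see Duquesne [11] and Addario-Berry, Donderwinkel and Kortchemski [4]. This paper is about the third. In Section 21 of his survey [14], Janson asked for the growth rates of the height and width in this regime.

The known answers are of two kinds. For offspring probabilities that vary regularly, Jonsson and Stefánsson [16], Janson [14], Kortchemski [17] and Stufler [20] showed that one vertex has about $(1-\nu)n$ children. Kortchemski also proved that the height is then $\log n/\log(1/\nu)$, up to a tight error. The detailed results in this setting use sharp large deviation estimates such as those of Denisov, Dieker and Shneer [10] and Armendáriz and Loulakis [7]. For an arbitrary law, Addario-Berry, Brandenberger, Hamdan and Kerriou [1] and Addario-Berry and Donderwinkel [3] proved that the width is $\gg\sqrt n$ and the height is $o(\sqrt n)$. Examples in [14], Section 19, show that the giant vertex can be absent for infinitely many $n$.

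We show that the rates found under regular variation are universal. No non-generic tree is asymptotically wider or shorter, and every non-generic law attains both rates along a subsequence. So they are the only possible limits. We then give a necessary and sufficient condition for the maximal degree and the width to follow their rate along all $n$; the height then does so too. The results on the maximal degree are proved for random allocations at any supercritical density, and so they apply to zero-range processes.

No large deviation asymptotics are used. We count instead how often a conditioned random walk comes back near its chord. The expected number of such returns is controlled by a convolution ratio, to which a lower limit argument of Rudin [19] applies.

Section 2 fixes the notation and Section 3 states the results. Sections 4–6 contain the main proofs. Section 7 treats conditions imposed directly on the weights.

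## 2. Setting and standing assumptions

Let $\mu=(\mu_k)_{k\ge0}$ be a probability distribution. We assume throughout that
$$
\mu_0>0,\quad \gcd\{k:\mu_k>0\}=1,\quad \nu:=\sum_k k\mu_k<\infty,\quad \sum_k\mu_kr^k=\infty\ \text{ for all }r>1. \tag{2.1}
$$
In particular $\nu>0$. Put $\nu_K=\sum_{k\le K}k\mu_k$ and $\hat\mu_k=k\mu_k$. Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, and let $S_n=\xi_1+\dots+\xi_n$.

Fix a density $\lambda$ and integers $m_n$ with
$$
\lambda>\nu,\qquad m_n=\lambda n+O(1). \tag{2.2}
$$
The *random allocation* is the vector $(\xi_1,\dots,\xi_n)$ under $\mathbb P_n=P(\,\cdot\mid S_n=m_n)$. It is exchangeable. Write $\Delta_n\ge\Delta_n'$ for its two largest entries and $N_d$ for the number of entries equal to $d$. We say that *condensation holds along* an infinite set $\mathcal N\subset\mathbb N$ if $\Delta_n/n\to\lambda-\nu$ in probability as $n\to\infty$ in $\mathcal N$.

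We use the following law of large numbers (Janson [14], Theorem 11.4). If $m/n\to\lambda>\nu$, then $P(S_n=m)>0$ for large $n$, and conditionally on $S_n=m$,
$$
N_d/n\to\mu_d\quad\text{in probability, for every }d\ge0. \tag{2.3}
$$

When $\nu<1$, let $\mathcal T$ be the Bienaymé–Galton–Watson tree with offspring law $\mu$. Let $\mathcal T_n$ be $\mathcal T$ conditioned on $|\mathcal T|=n$. Write $H_n$ for its height, $W_n$ for the size of its largest generation, and $\Lambda_n$ for the sum of the depths of its vertices. The degree of a vertex is its number of children.

List the degrees of $\mathcal T_n$ in depth-first order, or in breadth-first order, and apply a uniform cyclic shift. By the cycle lemma ([14], Section 15), the result has law $\mathbb P_n$ with $m_n=n-1$, and
$$
nP(|\mathcal T|=n)=P(S_n=n-1). \tag{2.4}
$$
Thus trees correspond to $\lambda=1$, and $\Delta_n,\Delta'_n$ are the two largest degrees.

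Let $c=(c_n)_{n\ge0}$ be non-negative, summable and eventually positive. It is *long-tailed* if $c_{n+1}/c_n\to1$. It is *subexponential* if, in addition, $(c*c)_n/c_n\to2\sum_jc_j$. Put
$$
\sigma_K(c;n)=\frac1{c_n}\sum_{K<j<n-K}c_jc_{n-j},
$$
and consider the condition
$$
\lim_{K\to\infty}\ \limsup_{n\to\infty,\ n\in\mathcal N}\sigma_K(c;n)=0. \tag{2.5}
$$
For long-tailed $c$, separating the terms $j\le K$ and $j\ge n-K$ shows that (2.5) is equivalent to $(c*c)_n/c_n\to2\sum_j c_j$ along $\mathcal N$. In particular, subexponentiality is preserved under asymptotic equivalence.

The sequence that matters for us is
$$
u_n=P(S_n=\lfloor\lambda n\rfloor),\qquad n\ge0. \tag{2.6}
$$

## 3. Main results

The first theorem holds for every non-generic law.

**Theorem 3.1.** *Assume (2.1) and $\nu<1$.*

(1) *As $n\to\infty$,*
$$
\Delta_n\le W_n\le(1-\nu+o_P(1))\,n,\qquad H_n\ge(1-o_P(1))\frac{\log n}{\log(1/\nu)}. \tag{3.1}
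$$

(2) *There is an infinite set of sizes $n$ along which*
$$
\Big(\frac{\Delta_n}n,\ \frac{\Delta_n'}n,\ \frac{W_n}n,\ \frac{H_n}{\log n}\Big)\to\Big(1-\nu,\ 0,\ 1-\nu,\ \frac1{\log(1/\nu)}\Big) \tag{3.2}
$$
*in $L^p$, for every $p<\infty$.*

(3) *Consequently,*
$$
\limsup_{n\to\infty}\frac{EW_n}n=1-\nu,\qquad \liminf_{n\to\infty}\frac{EH_n}{\log n}=\frac1{\log(1/\nu)}.
$$

The second theorem says when the subsequence can be dispensed with.

**Theorem 3.2.** *Assume (2.1) and $\nu<1$.*

(1) *The following are equivalent:*

- (a) *$E\Delta_n/n$ converges;*
- (b) *$EW_n/n$ converges;*
- (c) *$E\Lambda_n/n$ has a limit in $[0,\infty]$;*
- (d) *the sequence $nP(|\mathcal T|=n)$ is subexponential.*

(2) *When (a)–(d) hold, (3.2) holds along all $n$, and $E\Lambda_n/n\to(1+\nu)/(1-\nu)$.*

**Remark 3.1.** (i) The upper and lower limits in Theorem 3.1(3) need not be limits. If $\mu$ has no mass on $(k,n]$, then $\mathcal T_n$ is also the conditioned tree of the law truncated at $k$. That law can be tilted to a critical law with finite variance. For a sufficiently lacunary support, the height and width are therefore $n^{1/2+o(1)}$ along another subsequence.

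(ii) For every critical law, $H_n/\log n\to\infty$ and $W_n/n\to0$ in probability [4]. Theorem 3.1 shows that neither statement holds for any non-generic law.

(iii) The relation $\Delta_n/n\to1-\nu$ is a hypothesis in other limit theorems, for example Janson [15], Theorem 10.1. Theorem 3.2 identifies the laws that satisfy it.

(iv) For the height we prove only that (d) is sufficient for convergence along all $n$. We do not treat critical laws, or weights whose generating function has radius of convergence zero.

Our last theorem concerns allocations. Taking $\lambda=1$ and $m_n=n-1$ in parts (3) and (4) gives tests for (d) in terms of $\mu$.

**Theorem 3.3.** *Assume (2.1) and (2.2).*

(1) *Condensation holds along some infinite set $\mathcal N$.*

(2) *The following are equivalent:*

- (a) *$\mathbb E_n\Delta_n/n$ converges;*
- (b) *condensation holds along $\mathbb N$;*
- (c) *the sequence $u$ in (2.6) is subexponential.*

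(3) *Suppose that $\mu_k>0$ for all large $k$, and that $\hat\mu$ satisfies (2.5) with $\mathcal N=\mathbb N$. Then (a)–(c) hold for every $\lambda>\nu$. This is so, in particular, if $\hat\mu$ is subexponential.*

(4) *Suppose that $\mu_k>0$ and $\mu_{k+1}/\mu_k$ is non-decreasing for all large $k$. Then (a)–(c) hold if and only if $\hat\mu$ is subexponential.*

**Remark 3.2.** (i) When all $\mu_k$ are positive, $\mathbb P_n$ is the stationary law of a zero-range process with jump rates $\mu_{k-1}/\mu_k$. Part (4) covers eventually non-increasing rates with a positive, finite critical density. Condensation for power-law and stretched exponential weights is due to Grosskinsky, Schütz and Spohn [13] and Armendáriz, Grosskinsky and Loulakis [6], among others.

(ii) The closest result to part (4) that we know of is in [9]. It gives an exact criterion for non-increasing rates that tend to zero, so that the critical density vanishes. That criterion uses the related sums $\sum_{j\le k/2}jw_jw_{k-j}/w_k$ of the weights $w$. It does not overlap with (2.1).

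(iii) Subexponentiality of $\mu$ itself does not imply (a)–(c); see Example 7.1.

## 4. Preparations for the proofs

Assumptions (2.1) and (2.2) are in force from now on. We begin with a standard consequence of (2.3).

**Proposition 4.1.** *For fixed $c>0$, $P(S_n=m)/u_n\to1$ uniformly in integers $m$ with $|m-\lambda n|\le c$. The sequence $u$ is long-tailed, and $U:=\sum_nu_n<\infty$. For fixed $k$, the $\mathbb P_n$-law of $(\xi_1,\dots,\xi_k)$ converges to $\mu^{\otimes k}$.*

*Proof.* Let $m/n\to\lambda$. By exchangeability and (2.3),
$$
\mu_d\,\frac{P(S_{n-1}=m-d)}{P(S_n=m)}=P(\xi_n=d\mid S_n=m)\to\mu_d .
$$
So the ratio tends to $1$ whenever $\mu_d>0$. The case $d=0$ lets us change $n$ by one. The other cases then let us change $m$ by any element of the support. Since the support has greatest common divisor $1$,
$$
P(S_{n+i}=m+j)\sim P(S_n=m)\qquad\text{for all fixed } i,j\in\mathbb Z.
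$$
This gives every assertion except summability. That holds because $u_n\le P(|S_n-\lambda n|\le1)$ and the walk $S_n-\lambda n$ is transient. ∎

For a power series $\Psi(x)=\sum_k\psi_kx^k$, write $\Psi(u)_n=\sum_k\psi_ku_n^{*k}$. Call $\Psi$ *admissible* if all $\psi_k\ge0$ and its radius of convergence exceeds $U$.

The argument for part (i) of the next result is Rudin's [19]; see also Foss and Korshunov [12] for tails. Part (ii) is Kesten's bound, and is contained in Chover, Ney and Wainger [8]. We include both proofs.

**Proposition 4.2.** (i) *Given countably many admissible series, there is an infinite set $\mathcal N$ along which $\Psi(u)_n/u_n\to\Psi'(U)$ for each of them.*

(ii) *If $u$ is subexponential, then $\Psi(u)_n=O(u_n)$ for every admissible $\Psi$.*

*Proof.* (i) In $u^{*k}_n$, keep only the terms in which all indices but one are at most $K$. Letting $n\to\infty$ and then $K\to\infty$ gives $\liminf_n u_n^{*k}/u_n\ge kU^{k-1}$. By Fatou's lemma,
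$$
\liminf_n\Psi(u)_n/u_n\ge\Psi'(U). \tag{4.1}
$$

We show that equality holds. Take $\delta>0$ with $\Psi(U+\delta)<\infty$. For large $N$, define $r_N>1$ by
$$
\sum_{n\le N}u_nr_N^n=U+\delta .
$$
Since $u$ is long-tailed, $\sum_n u_nr^n=\infty$ for every $r>1$, and hence $r_N\to1$. The numbers $\Psi(u)_n$ with $n\le N$ involve only $u_0,\dots,u_N$, so
$$
\sum_{n\le N}\Psi(u)_nr_N^n\le\Psi(U+\delta).
$$
Suppose that $c\ge0$ and $\Psi(u)_n\ge cu_n$ for all large $n$. Then, for large $K$ and $N>K$,
$$
\Psi(U+\delta)\ge\sum_{n\le K}\Psi(u)_n+c\Big(U+\delta-\sum_{n\le K}u_nr_N^n\Big).
$$
Let $N\to\infty$ and then $K\to\infty$ to get $\Psi(U+\delta)\ge\Psi(U)+c\delta$. Letting $\delta\downarrow0$ gives $c\le\Psi'(U)$. So (4.1) is an equality.

Now apply the equality to $\Psi_1+\dots+\Psi_l$, and (4.1) to each summand. This gives arbitrarily large $n$ at which all $l$ ratios are within $1/l$ of the values $\Psi_i'(U)$. Choose one such $n$ for each $l$, in increasing order.

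(ii) Fix $\varepsilon>0$. By (2.5), there are $K$ and $n_0$ such that $u_n>0$ for $n>K$, and
$$
\sum_{K<j\le n}u_ju_{n-j}\le(U+\varepsilon)u_n\qquad\text{for }n\ge n_0.
$$
Let $\beta_k=\sup_{n>K}u^{*k}_n/u_n$. Split $u_n^{*(k+1)}=\sum_ju_j^{*k}u_{n-j}$ at $j=K$, and use $u_n^{*(k+1)}\le U^{k+1}$ for $n<n_0$. We obtain $\beta_{k+1}\le CU^k+(U+\varepsilon)\beta_k$, with $C$ independent of $k$. Hence $\beta_k=O((U+2\varepsilon)^k)$, which suffices for small $\varepsilon$. ∎

From here on we regard the indices $1,\dots,n$ as arranged on a circle. An *arc* is a set of cyclically consecutive indices, and $\xi(I)=\sum_{i\in I}\xi_i$. Put
$$
\varepsilon_n=\frac1n\max_{I\ \mathrm{arc}}\big(\nu|I|-\xi(I)\big)\in[0,\nu],\qquad G_K=\sum_{i\le n}\xi_i\mathbf 1_{\{\xi_i>K\}}.
$$
By (2.3),
$$
G_K/n\to\lambda-\nu_K\quad\text{in probability}. \tag{4.2}
$$

**Proposition 4.3.** (i) *$\varepsilon_n\to0$ in probability, and $\Delta_n\le(\lambda-\nu+o_P(1))n$.*

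(ii) *Suppose that along $\mathcal N$ there are random arcs $I_n$ with $|I_n|=o_P(n)$ and $\xi(I_n)\ge(\lambda-\nu-o_P(1))n$. Then condensation holds along $\mathcal N$.*

(iii) *If condensation holds along $\mathcal N$, then $\Delta'_n=o_P(n)$ along $\mathcal N$.*

*Proof.* (i) Cut the circle into $k$ arcs of nearly equal length. By exchangeability and the convergence of two-dimensional marginals, the average of $\xi_i\mathbf 1_{\{\xi_i\le K\}}$ over each of these arcs tends to $\nu_K$ in $L^2$. Any arc is a union of such pieces and at most two partial pieces. Hence
$$
\varepsilon_n\le\nu-\nu_K+2\nu/k+o_P(1),
$$
and $K$ and $k$ are arbitrary. For the bound on $\Delta_n$, take $I$ to be the complement of a position of the maximum.

(ii) Let $Q$ be the sum of $\xi_i\xi_{i'}$ over ordered pairs of distinct indices at cyclic distance at most $\delta n$. There are at most $2\delta n^2$ such pairs, and $\mathbb E_n\xi_1\xi_2\le m_n^2/(n(n-1))$. So $\mathbb E_nQ\le4\delta m_n^2$, and
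$$
\mathbb P_n(Q>\sqrt\delta\,m_n^2)\le4\sqrt\delta .
$$
If $|I_n|\le\delta n$, then $\xi(I_n)^2\le\Delta_n\,\xi(I_n)+Q$. Thus, with probability at least $1-4\sqrt\delta-o(1)$,
$$
\Delta_n\ge\xi(I_n)-\sqrt\delta\,m_n^2/\xi(I_n).
$$
Let $n\to\infty$ and then $\delta\downarrow0$, and use (i).

(iii) This follows from $\Delta_n'\le\max(K,G_K-\Delta_n)$ and (4.2). ∎

## 5. The case of allocations (any density)

We write $\sigma_K(n)$ for $\sigma_K(u;n)$. The two propositions below show that $\sigma_K(n)$ measures the failure of condensation.

**Proposition 5.1.** *If $u$ satisfies (2.5) along $\mathcal N$, then condensation holds along $\mathcal N$.*

*Proof.* Put $\lambda_n=m_n/n$ and $b=\sup_n\lambda_n$. Extend $(\xi_i)$ periodically to $i\in\mathbb Z$. Define the $n$-periodic path $X$ by $X_0=0$ and $X_i-X_{i-1}=\lambda_n-\xi_i$. Its oscillation is
$$
\Omega_n=\max X-\min X=\max_{I\ \mathrm{arc}}\big(\xi(I)-\lambda_n|I|\big).
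$$
We first bound $\mathbb E_n\Omega_n$ from below.

Take $K$ large and $n>2K+1$. Call an index $i$ *free* if $|X_i-X_{i-j}|>b$ for all $K<j<n-K$. We have $\lambda_nj=\lambda j+O(1)$ uniformly in $j\le n$. So exchangeability and Proposition 4.1 give
$$
\mathbb P_n(i\text{ is not free})\le\sum_{K<j<n-K}\mathbb P_n\big(|S_j-\lambda_nj|\le b\big)\le C\sigma_K(n), \tag{5.1}
$$
where $C$ depends on neither $K$ nor $n$. Define
$$
D_i=\Big(X_i-\max_{1\le j\le K}X_{i-j}\Big)^+\le b,\qquad J_i=(X_i-D_i,\,X_i].
$$
Each $J_i$ is contained in $[\min X,\max X]$.

The intervals $J_i$ belonging to free indices $i\in\{1,\dots,n\}$ are pairwise disjoint. Indeed, if $i'\equiv i-j$ modulo $n$ with $1\le j\le K$, then $J_i\subset(X_{i'},\infty)$ while $J_{i'}\subset(-\infty,X_{i'}]$. If instead $i$ and $i'$ are at cyclic distance greater than $K$, then the right endpoints differ by more than $b$, while both lengths are at most $b$.

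Hence $\Omega_n\ge\sum_{i\text{ free}}D_i$, and (5.1) gives
$$
\mathbb E_n\Omega_n/n\ge\mathbb E_nD_1-bC\sigma_K(n). \tag{5.2}
$$

Let $R_j=\lambda j-S_j$ be the unconditioned walk. By Proposition 4.1 and bounded convergence,
$$
\mathbb E_nD_1\to d_K:=E\Big(\min_{1\le j\le K}R_j\Big)^+ .
$$
By time reversal, $d_k=E(R_k-\max_{0\le j<k}R_j)^+$. Therefore
$$
d_1+\dots+d_L=E\max_{0\le j\le L}R_j\ge L(\lambda-\nu)\qquad\text{for every }L.
$$
As $(d_k)$ is non-increasing, $d_K\ge\lambda-\nu$. Now (5.2) and (2.5) yield
$$
\liminf_{n\in\mathcal N}\mathbb E_n\Omega_n/n\ge\lambda-\nu. \tag{5.3}
$$

Let $I_n$ be an arc at which $\Omega_n$ is attained. Its complement is also an arc, so
$$
\Omega_n=\lambda_n|I_n^c|-\xi(I_n^c)\le(\lambda_n-\nu)(n-|I_n|)+n\varepsilon_n .
$$
Since $\mathbb E_n\varepsilon_n\to0$, comparison with (5.3) shows that $|I_n|/n\to0$ and $\Omega_n/n\to\lambda-\nu$ in probability along $\mathcal N$. Finally $\xi(I_n)\ge\Omega_n$, so Proposition 4.3(ii) applies. ∎

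**Proposition 5.2.** *If condensation holds along $\mathbb N$, then $u$ is subexponential.*

*Proof.* Let $B_j=\{S_j=m_j\}$ and $\pi_K(n)=\mathbb P_n\big(\bigcup_{K<j<n-K}B_j\big)$. We first show that
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\pi_K(n)=0. \tag{5.4}
$$

Choose $i^*$ uniformly among the positions of the maximum. Put $\xi_i'=\xi_i\mathbf 1_{\{i\ne i^*\}}$, with partial sums $S_j'$. The sequence $\xi'$ is exchangeable, and its finite-dimensional laws converge to products of $\mu$. By condensation,
$$
\mathbb E_n\xi_1'=(m_n-\mathbb E_n\Delta_n)/n\to\nu .
$$
So $\xi_1'$ is uniformly integrable, and $\mathbb E_n|S_K'/K-\nu|\to E|S_K/K-\nu|$ for each $K$.

Let $\varepsilon=(\lambda-\nu)/2$, and take $K$ large. Suppose that $B_j$ occurs with $K<j<n-K$. If $i^*>j$, the first $j$ entries of $\xi'$ have average $m_j/j>\nu+\varepsilon$. If $i^*\le j$, the last $n-j$ entries have average $(m_n-m_j)/(n-j)>\nu+\varepsilon$. The successive averages of an exchangeable sequence form a reversed martingale, so Doob's inequality gives
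$$
\limsup_n\pi_K(n)\le2\varepsilon^{-1}E|S_K/K-\nu|.
$$
The right side tends to $0$ as $K\to\infty$, which proves (5.4).

It remains to pass from the probability of a return to the expected number of returns. By (5.4), fix $K_0$ with $\pi_{K_0}(j)\le1/2$ for all large $j$. Put
$$
B_j'=B_j\setminus\bigcup_{K_0<i<j-K_0}B_i .
$$
Given $B_j$, the vector $(\xi_1,\dots,\xi_j)$ has law $\mathbb P_j$. So, for large $K>K_0$ and $K<j<n-K$, Proposition 4.1 gives
$$
\mathbb P_n(B_j')\ge\tfrac12\,\mathbb P_n(B_j)\ge\tfrac14\,u_ju_{n-j}/u_n .
$$
If $B'_j$ and $B'_{j'}$ both occur with $K_0<j<j'$, then $j\ge j'-K_0$. Hence at most $K_0+1$ of these events occur together. Summing over $j$ gives
$$
\sigma_K(n)\le4(K_0+1)\,\pi_K(n),
$$
and (2.5) follows from (5.4). ∎

*Proof of Theorem 3.3, parts (1) and (2).* Proposition 4.2(i) with $\Psi(x)=x^2$ gives a set $\mathcal N$ along which $u$ satisfies (2.5). Part (1) then follows from Proposition 5.1.

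In part (2), statements (b) and (c) are equivalent by Propositions 5.1 and 5.2. Since $\Delta_n/n$ is bounded, (b) implies (a). If (a) holds, the limit is $\lambda-\nu$ by part (1). Together with the upper bound in Proposition 4.3(i), this gives (b). ∎

## 6. The case of trees (density one)

In this section $\nu<1$, $\lambda=1$ and $m_n=n-1$. Thus $u_n=P(S_n=n)$. By (2.4) and Proposition 4.1,
$$
q_n:=nP(|\mathcal T|=n)\sim u_n .
$$

Let $\phi(s)=\sum_k\mu_ks^k$, and put
$$
A(z)=\sum_ja_jz^j=z\,\phi'\big(Ez^{|\mathcal T|}\big),\qquad\text{so that }A(1)=\nu .
$$
Here $a_j$ is the total weight of a vertex with one distinguished child, together with the subtrees of its other children, when this vertex and those subtrees contain $j$ vertices in all. Decomposing along the path from the root to a leaf $v$, whose depth we denote by $|v|$, gives
$$
E\Big[z^{|\mathcal T|}\sum_{v\text{ leaf}}r^{|v|}\Big]=\frac{\mu_0z}{1-rA(z)},\qquad |z|\le1,\quad 0<r<1/\nu. \tag{6.1}
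$$
By the cycle lemma, the number $N_0$ of leaves satisfies $E[N_0;|\mathcal T|=n]=\mu_0u_{n-1}$. Taking $r=1$ in (6.1) therefore yields
$$
\sum_nu_nz^n=\frac1{1-A(z)},\qquad U=\frac1{1-\nu}. \tag{6.2}
$$

**Proposition 6.1.** *We have $W_n\le(1-\nu+o_P(1))n$. Moreover, $W_n/n\to1-\nu$ in probability along $\mathcal N$ if and only if condensation holds along $\mathcal N$.*

*Proof.* Use the breadth-first order. Let $k\ge1$ be a generation of size $W_n$, and let $I$ be the arc formed by the generations $k,k+1,\dots$. Then $\xi(I)=|I|-W_n$, so
$$
W_n\le(1-\nu)|I|+n\varepsilon_n .
$$
This proves the upper bound. Since $\Delta_n\le W_n$, condensation implies $W_n/n\to1-\nu$.

Conversely, if $W_n/n\to1-\nu$, the same inequality gives $|I^c|=o_P(n)$. Also $\xi(I^c)\ge W_n$. Apply Proposition 4.3(ii). ∎

**Proposition 6.2.** *If $0<c<1/\log(1/\nu)$, then $P(H_n\ge\lfloor c\log n\rfloor)\to1$.*

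*Proof.* Put $\alpha_L=\sum_{j\le L}a_j$, which increases to $\nu$. Choose $L$, then $\eta>0$ and $\kappa<1$, such that
$$
c\log\frac1{\alpha_L(1-\eta)^L}<\kappa .
$$
Let $h=\lfloor c\log n\rfloor$ and $\ell=Lh+1$.

Consider trees with a marked leaf at depth $h$, in which each of the $h$ pieces of the decomposition behind (6.1) has at most $L$ vertices. Their total weight is $\mu_0\alpha_L^h$. Let $\mathcal F$ be the set of underlying unmarked trees. Each has height at least $h$, at most $\ell$ vertices, and degrees at most $L$. A tree can be marked in at most $\ell$ ways, so
$$
P(\mathcal T\in\mathcal F)\ge\mu_0\alpha_L^h/\ell .
$$

Now use the depth-first order. Let $\delta=\frac\eta2\min\{\mu_d:d\le L,\ \mu_d>0\}$, and condition on the counts $(N_d)$. By (2.3), we may assume that $N_d\ge(1-\eta/2)\mu_dn$ for all $d\le L$. The shifted degree sequence is then a uniform arrangement of a fixed multiset.

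Reveal its first $\lfloor\delta n\rfloor$ entries one by one. At each step, and for each $d\le L$, the next entry equals $d$ with conditional probability at least $(1-\eta)\mu_d$. Divide these entries into $\lfloor\delta n/\ell\rfloor$ blocks of length $\ell$. The depth-first degree sequence of one tree is never a proper prefix of that of another. Hence, given the earlier blocks, each block begins with the sequence of a tree in $\mathcal F$ with probability at least
$$
(1-\eta)^\ell\,P(\mathcal T\in\mathcal F)\ge n^{-\kappa}
$$
for large $n$. With probability tending to $1$, some block does so.

Read from any vertex $v$, the cyclic degree sequence begins with the sequence of the subtree rooted at $v$. By the prefix property, $\mathcal T_n$ therefore contains a subtree belonging to $\mathcal F$, and $H_n\ge h$. ∎

For $1<r<1/\nu$, put
$$
\Psi_r(x)=\frac{x}{r-(r-1)x}.
$$
This series is admissible, because $r/(r-1)>1/(1-\nu)=U$.

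**Proposition 6.3.** *Let $r_l\uparrow1/\nu$, with $r_l>1$. Suppose that $\Psi_{r_l}(u)_{n-1}=O(u_{n-1})$ along $\mathcal N$ for each $l$. Then $H_n/\log n\to1/\log(1/\nu)$ along $\mathcal N$, in every $L^p$, $p<\infty$.*

*Proof.* By (6.2), $1/(1-rA(z))=\sum_n\Psi_r(u)_nz^n$. The height is attained at a leaf. So (6.1) gives, for $r=r_l$ and $n\in\mathcal N$,
$$
Er^{H_n}\le\frac{\mu_0\Psi_r(u)_{n-1}}{P(|\mathcal T|=n)}=\frac{n\mu_0\Psi_r(u)_{n-1}}{q_n}\le C_rn .
$$
Hence
$$
P\big(H_n>\log n/\log r+x\big)\le C_rr^{-x},\qquad x\ge0 .
$$
It follows that $(H_n/\log n-1/\log r)^+\to0$ in every $L^p$. Let $l\to\infty$, and use Proposition 6.2 for the lower bound. ∎

*Proof of Theorem 3.1.* Part (1) is contained in Propositions 6.1 and 6.2.

Apply Proposition 4.2(i) to $x^2$ and to the series $\Psi_{r_l}$, obtaining a set $\mathcal N_0$. Put $\mathcal N=\mathcal N_0+1$. Since $u$ is long-tailed, $\sigma_K(n+1)\le4\sigma_{K-1}(n)$ for large $K$ and $n$. So $u$ satisfies (2.5) along $\mathcal N$.

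Propositions 5.1, 4.3(iii) and 6.1 give the convergence of the first three coordinates in (3.2). These coordinates are bounded, so they converge in $L^p$. Proposition 6.3 gives the fourth coordinate. This proves (2), and (3) follows from (1) and (2). ∎

*Proof of Theorem 3.2.* Since $q_n\sim u_n$, statement (d) says that $u$ is subexponential. By Theorem 3.3(2), it is equivalent to (a), and to condensation along $\mathbb N$.

By Proposition 6.1, condensation along $\mathbb N$ implies (b). Conversely, if (b) holds, the limit is $1-\nu$ by Theorem 3.1(3). Then (3.1) gives $W_n/n\to1-\nu$ in probability, and Proposition 6.1 gives condensation.

For (c), let $s(v)$ be the size of the subtree rooted at $v$, so that $\Lambda_n+n=\sum_vs(v)$. Replacing that subtree by a leaf shows that
$$
E\big[\#\{v:s(v)=j\};\,|\mathcal T|=n\big]=u_{n-j}P(|\mathcal T|=j).
$$
Therefore
$$
1+\frac{E\Lambda_n}n=\frac1{q_n}\sum_{j=1}^nq_ju_{n-j}.
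$$
The terms with $j\le K$ or $j\ge n-K$ have total limit $\sum_{j\le K}(q_j+u_j)$. This increases to $2U$ with $K$, because $\sum_jq_j=E|\mathcal T|=U$. For large $K$, the remaining terms have a sum between $\sigma_K(n)/2$ and $2\sigma_K(n)$.

So, along any infinite set, $E\Lambda_n/n\to2U-1=(1+\nu)/(1-\nu)$ if and only if $u$ satisfies (2.5) along that set. One such set exists by Proposition 4.2(i). Hence (c) is equivalent to (d).

Finally, under (d), Proposition 4.2(ii) lets us take $\mathcal N=\mathbb N$ in Proposition 6.3. The other assertions of part (2) follow from the above and Proposition 4.3(iii). ∎

## 7. Conditions on the weights

We return to a general density $\lambda>\nu$. Assume that $\mu_k>0$ for all large $k$. For large $K$, write $\rho_K(s)=\sigma_K(\hat\mu;s)$ when $s>2K+1$, and $\rho_K(s)=0$ otherwise. Put
$$
Q_K=\sum_{i\ne i'}\xi_i\xi_{i'}\mathbf 1_{\{\xi_i>K,\ \xi_{i'}>K\}} .
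$$
The sum of the squares of the entries exceeding $K$ lies between $\Delta_n^2\mathbf 1_{\{\Delta_n>K\}}$ and $\Delta_nG_K$. Hence
$$
G_K(G_K-\Delta_n)\le Q_K\le2G_K(G_K-\Delta_n). \tag{7.1}
$$

We compute the mean of $Q_K$ by merging two large entries into one and leaving the second box empty:
$$
\mathbb E_n\big[\xi_1\xi_2\mathbf 1_{\{\xi_1,\xi_2>K\}}\big]=\sum_s\hat\mu_s\rho_K(s)\frac{P(S_{n-2}=m_n-s)}{P(S_n=m_n)}=\frac1{\mu_0}\mathbb E_n\big[\xi_1\rho_K(\xi_1)\mathbf 1_{\{\xi_2=0\}}\big].
$$
Summing over ordered pairs of indices gives
$$
\mathbb E_nQ_K=\frac1{\mu_0}\,\mathbb E_n\Big[N_0\sum_i\xi_i\,\rho_K(\xi_i)\Big]. \tag{7.2}
$$

*Proof of Theorem 3.3, parts (3) and (4).* The quantity $\rho_K(s)$ is non-increasing in $K$ and vanishes for $s\le2K+1$. So the hypothesis of part (3) gives $\sup_s\rho_K(s)\to0$ as $K\to\infty$. By (7.2),
$$
\mathbb E_nQ_K\le\mu_0^{-1}nm_n\sup_s\rho_K(s).
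$$
Let $0<\varepsilon<(\lambda-\nu)/2$. By (4.2), $G_K\ge(\lambda-\nu-\varepsilon)n$ with probability tending to $1$. If, in addition, $\Delta_n<(\lambda-\nu-2\varepsilon)n$, then $Q_K\ge\varepsilon^2n^2$ by (7.1). Markov's inequality yields
$$
\limsup_n\mathbb P_n\big(\Delta_n<(\lambda-\nu-2\varepsilon)n\big)\le\frac{\lambda}{\mu_0\varepsilon^2}\sup_s\rho_K(s).
$$
Letting $K\to\infty$ and using Proposition 4.3(i) proves part (3).

In part (4), assumption (2.1) forces $\mu_{k+1}/\mu_k\to1$, so $\hat\mu$ is long-tailed. Sufficiency is part (3). For necessity, suppose that condensation holds along $\mathbb N$. By (7.1), (4.2) and bounded convergence,
$$
\limsup_n\mathbb E_nQ_K/n^2\le2\lambda(\nu-\nu_K). \tag{7.3}
$$

Given a large $s$, take $n=\lfloor 3s/(4(\lambda-\nu))\rfloor$. With probability tending to $1$, we have $\Delta_n\in[2s/3,s]$, $\Delta_n\ge(\lambda-\nu)n/2$ and $N_0\ge\mu_0n/2$. Keeping only the largest entry in (7.2) gives
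$$
\mathbb E_nQ_K/n^2\ge(1-o(1))\,\frac{\lambda-\nu}4\min_{2s/3\le t\le s}\rho_K(t). \tag{7.4}
$$

Take $K$ so large that $\mu_{k+1}/\mu_k$ is non-decreasing for $k\ge K$, and let $s>6K$. For $K<j\le s/2$ and $2s/3\le t\le s$, we have $t-j>K$ and $j/t\le3/4$. Hence
$$
\frac{\hat\mu_{s-j}}{\hat\mu_s}\le\frac{\mu_{s-j}}{\mu_s}\le\frac{\mu_{t-j}}{\mu_t}\le4\,\frac{\hat\mu_{t-j}}{\hat\mu_t}.
$$
By the symmetry $j\leftrightarrow s-j$, this gives $\rho_K(s)\le8\rho_K(t)$. Combining with (7.3) and (7.4),
$$
\limsup_{s\to\infty}\rho_K(s)\le\frac{64\lambda(\nu-\nu_K)}{\lambda-\nu}.
$$
The right side tends to $0$ as $K\to\infty$. Thus $\hat\mu$ satisfies (2.5) along $\mathbb N$, and is subexponential. ∎

**Remark 7.1.** Part (3) applies whenever $\mu_{s-j}\le C\mu_s$ for all large $s$ and all $j\le s/2$. This includes every regularly varying $\mu$ with finite mean.

Under the hypothesis of part (4), we have $\mu_{s-j}/\mu_s\le(\mu_j/\mu_{j+1})^j$ for large $j\le s/2$. So it suffices that
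$$
\sum_jj\mu_j\,(\mu_j/\mu_{j+1})^j<\infty,
$$
an analogue of Pitman's test [18]. This covers lognormal weights, the weights $e^{-k^\beta}$ for every $0<\beta<1$, and $e^{-k/\log k}$. When $\nu<1$, (3.2) holds along all $n$ in each of these cases.

**Example 7.1.** Let $\theta_1=1/4$ and $\theta_{i+1}=e^{-1/\theta_i}$. Put
$$
\mu_k=\sum_{i\ge1}\theta_i^3e^{-\theta_ik},\qquad k\ge1,
$$
and give the remaining mass to $0$. Then $\nu\le\sum_i\theta_i<1$, (2.1) holds, and $\mu$ is log-convex on $k\ge1$.

We check that $\mu$ is subexponential. Expand $\sum_{K<j<s-K}\mu_j\mu_{s-j}$ as a double sum over the components $i,l$. Since $\theta_l\le\theta_i/2$ for $l>i$, the terms with $i\ne l$ contribute at most
$$
2\mu_s\sum_i\theta_i^3\sum_{j>K}e^{-\theta_ij/2},
$$
and the factor multiplying $\mu_s$ tends to $0$ as $K\to\infty$.

The $i$th diagonal term is at most $\theta_i^6se^{-\theta_is}$. Comparing it with components $i$ and $i+1$ of $\mu_s$, we bound it by
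$$
\mu_s\min\big(\theta_i^3s,\ \theta_i^6s\,e^{3/\theta_i-\theta_is/2}\big).
$$
The minimum is at most $12\theta_i$, as one sees by separating $s\le12\theta_i^{-2}$ from $s>12\theta_i^{-2}$. It tends to $0$ as $s\to\infty$. By dominated convergence, $\mu$ satisfies (2.5) along $\mathbb N$.

On the other hand, take $s=\lceil\theta_i^{-2}\rceil$ and let $i\to\infty$. Then $\mu_s\sim\theta_i^3e^{-\theta_is}$, and for fixed $K$,
$$
\rho_K(s)\ge(1-o(1))\,\theta_i^3s^2/6\to\infty .
$$
So $\hat\mu$ is not subexponential. By Theorem 3.3(4), condensation along $\mathbb N$ fails at every density $\lambda>\nu$. By Theorem 3.2, $EW_n/n$ has no limit.
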